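\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf\Large On the sum of the $k$ largest signless Laplacian eigenvalues of a graph: the extremal graph and its threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k(G)$ denote the sum of the $k$ largest signless Laplacian eigenvalues of a graph $G$ of order $n$, and let $f_k(G)=e(G)+\binom{k+1}{2}-S_k(G)$. Zhou, He and Shan found the graph that minimizes $f_2$, and Yuan and Zhang recently proved that $f_k(G)>0$ for all $k\ge2$. We prove that $H_{n,k}=K_{k-1}\vee(K_2\cup(n-k-1)K_1)$ is the unique minimizer of $f_k$ whenever $k\ge2$, $n$ is large and $n\ge(4+\varepsilon)k^2$. The constant $4$ is best possible: if $k$ is large and $k+2\le n\le(4-\varepsilon)k^2$, then $H_{n,k}$ is not a minimizer. We also show that the minimum of $f_k$ has order $k^2/n$ for all $2\le k\le n$, and we find it asymptotically when $k=o(n)$ or $n-k=o(n)$.
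\end{abstract}

\section{Introduction}

All graphs are finite and simple, and they need not be connected. A graph $G$ has $n$ vertices and $e(G)$ edges. Its signless Laplacian matrix is $Q(G)=D(G)+A(G)$, where $D(G)$ is the diagonal degree matrix and $A(G)$ is the adjacency matrix. We write $q_1(G)\ge\dots\ge q_n(G)\ge0$ for the eigenvalues of $Q(G)$, and set
\[
S_k(G)=\sum_{i=1}^kq_i(G),\qquad f_k(G)=e(G)+\binom{k+1}2-S_k(G).
\]
Let $\varphi(n,k)$ be the minimum of $f_k(G)$ over all graphs of order $n$.

Brouwer \cite{BH} conjectured that the $k$ largest Laplacian eigenvalues of $G$ sum to at most $e(G)+\binom{k+1}2$. Haemers, Mohammadian and Tayfeh-Rezaie \cite{HMT} settled the case $k=2$, and Kothari and Tudose \cite{KT} settled the general case. Ashraf, Omidi and Tayfeh-Rezaie \cite{AOT} conjectured the signless analogue $f_k(G)\ge0$. After partial results such as \cite{CHJL,HPTT,ZHS}, this was proved by Yuan and Zhang \cite{YZ}, who also showed that the inequality is strict for $k\ge2$.

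The best possible bound for graphs of a given order is known for $k=2$. Confirming a conjecture of Oliveira, de Lima, Rama and Carvalho \cite{OLRC}, Zhou, He and Shan \cite{ZHS} proved that $\varphi(n,2)$ is attained only by $K^+_{1,n-1}$, the star with one edge added. The version with a given number of edges is solved in \cite{ZDH}. For $2\le k\le n-2$, let
\[
H_{n,k}=K_{k-1}\vee\bigl(K_2\cup(n-k-1)K_1\bigr),
\]
where $\vee$ denotes the join. Thus $H_{n,2}=K^+_{1,n-1}$. Amaro, de Lima, Oliveira, Lavor and Abreu \cite{Amaro} proposed $H_{n,k}$ as the extremal graph for general $k$. We formulate their proposal in terms of $f_k$, in line with the case $k=2$.

\begin{conj}\label{conj}
If $G$ has order $n$ and $2\le k\le n-2$, then $f_k(G)\ge f_k(H_{n,k})$, with equality only for $G\cong H_{n,k}$.
\end{conj}

We show that Conjecture \ref{conj} changes from false to true at $n=(4+o(1))k^2$.

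\begin{theorem}\label{thm1}
For every $\varepsilon>0$ there is an $n_0$ with the following property. If $k\ge2$ and $G$ has order $n\ge\max\{n_0,(4+\varepsilon)k^2\}$, then $f_k(G)\ge f_k(H_{n,k})$, with equality if and only if $G\cong H_{n,k}$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\varepsilon>0$ there is a $k_0$ such that $\varphi(n,k)<f_k(H_{n,k})$ whenever $k\ge k_0$ and $k+2\le n\le(4-\varepsilon)k^2$.
\end{theorem}

The next theorem strengthens the inequality of Yuan and Zhang for every $n$ and every $k\ge2$.

\begin{theorem}\label{thm3}
There is an absolute constant $c>0$ such that
\[
\frac{ck^2}{n}\le\varphi(n,k)\le\frac{2k(k-1)}n\qquad(2\le k\le n).
\]
Moreover, as $n\to\infty$,
\[
\varphi(n,k)=\begin{cases}(2+o(1))\dfrac{k(k-1)^2}{(k+1)n}&\text{if }2\le k=o(n),\\[3mm]
n-(3+o(1))(n-k)&\text{if }n-k=o(n).\end{cases}
\]
\end{theorem}

We do not compute $n_0$, $k_0$ or $c$. In particular, for $k=2$ we recover the theorem of \cite{ZHS} only for large $n$. The minimizers below the threshold remain unknown, as does the asymptotic value of $\varphi(n,k)$ when $k/n$ tends to a number in $(0,1)$.

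Section 2 states the results we need from \cite{YZ} and develops a decomposition of $f_k$ along a clique. Section 3 proves Theorem \ref{thm1}, and Section 4 proves Theorems \ref{thm2} and \ref{thm3}.

\section{Preliminaries}

For a vertex set $X$, let $\one_X$ be its indicator vector and $I_X=\diag(\one_X)$. The standard basis vectors are $e_i$, and $J$ is an all-ones matrix. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. All projections are orthogonal. For a projection $P$ of rank $k$ on $\mathbb R^{V(G)}$, put
\[
U=I-P,\qquad p_i=P_{ii},\qquad a_i=1-p_i=|Ue_i|^2,\qquad p(X)=\sum_{i\in X}p_i,
\]
\[
f(G,P)=e(G)+\binom{k+1}2-\tr(PQ(G)).
\]
Asymptotic notation refers to a sequence of graphs, along which $k$ may vary, and is uniform over the vertices. We pass to subsequences when convenient.

\begin{lemma}[\cite{Fan}]\label{fan}
If $0\preceq X\preceq I$ and $\tr X\le k$, then $\tr(XQ(G))\le S_k(G)$. Equality holds for the projection onto the span of orthonormal eigenvectors for $q_1,\dots,q_k$. In particular $f_k(G)=\min_Pf(G,P)$.
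\end{lemma}

A graph is \emph{split} if its vertex set is the union of a clique and an independent set.

\begin{lemma}[\cite{YZ}]\label{yz}
Let $P$ have rank $k\ge1$.
\begin{itemize}
\item[(1)] $f_k(G)\ge0$, and $f_k(G)>0$ if $k\ge2$.
\item[(2)] $f(G,P)\ge\tau^2/2-\tau$, where $\tau=\sum_ip_ia_i$.
\item[(3)] There is an absolute constant $c_0>0$ such that $f(G,P)\ge c_0$ if $G$ is not split.
\item[(4)] Let $M=\diag(1/u_i)+J$ with $0<u_i\le1/2$, and let $\sigma=\sum u_i$. Then $M-2I+M^{-1}\succeq(1+\sigma)^{-1}I$.
\end{itemize}
\end{lemma}

Parts (1), (2) and (4) come from Theorem 1.2, Lemma 2.3 and Lemma 3.4 of \cite{YZ}. For (3), a non-split graph has an induced $2K_2$, $C_4$ or $C_5$. Lemmas 2.3 and 2.6 of \cite{YZ} bound $f(G,P)+\frac12$ from below by one of three fixed continuous functions of the entries $p_i$ on this subgraph. By Theorem 4.1 there, these functions exceed $\frac12$ on the closed unit cube, so (3) follows by compactness.

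\begin{lemma}\label{one}
If $f_1(F)<1/3$, then $F$ is a star $K_{1,t}$ with $t\ge1$ or a triangle, apart from isolated vertices.
\end{lemma}

\begin{proof}
Clearly $F$ has $t\ge1$ edges. Delete the isolated vertices and suppose that $F$ is neither a star nor a triangle. Then all degrees are less than $t$. The row sum of $D^{-1}QD$ at a vertex of degree $d$ is $d+\Sigma/d$, where $\Sigma$ is the sum of the degrees of its neighbors. For $d=1$ this is at most $t$. For $d=2$, either $\Sigma\le t$ and $t\ge3$, or $\Sigma=t+1$ and $t\ge4$, so it is at most $t+\frac12$. For $d\ge3$ we have $\Sigma\le d+2(t-d)$, so it is at most $t+\frac23$. Hence $q_1(F)\le t+\frac23$, a contradiction.
\end{proof}

Let $C$ be a clique of $G$. The following notation is used throughout:
\[
s=|C|,\quad r=k-s,\quad R=V(G)\setminus C,\quad N=|R|,\quad F=G[R],\quad \alpha=\sum_{i\in C}a_i.
\]
Note that $p(R)=r+\alpha$. Matrices indexed by $R$ are extended by zeros. For $i\in C$, let $A_i$ be the set of neighbors of $i$ in $R$, let $d_i=|A_i|$ and $m_i=d_i+1$, and put
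\[
g_i=\frac{\one_{A_i}-e_i}{m_i},\qquad h_i=e_i+g_i,\qquad W_i=m_ig_ig_i^T+I_{R\setminus A_i}.
\]
Then $|g_i|^2=1/m_i$, $|h_i|^2=d_i/m_i$, and $W_i$ is a projection. Finally, let
\[
T_i=m_i|Uh_i|^2+\tr(PW_i),\qquad T=T(C)=|U\one_C|^2+\sum_{i\in C}T_i .
\]

\begin{lemma}\label{dec}
For every clique $C$,
\begin{gather}
Q(G)=sI+\one_C\one_C^T-I_C+\sum_{i\in C}(m_ih_ih_i^T-W_i)+Q(F),\label{Qdec}\\
f(G,P)=\frac{r(r+1)}2+e(F)-\tr(PQ(F))+T-\alpha.\label{fdec}
\end{gather}
\end{lemma}

\begin{proof}
Comparing entries shows that the star joining $i$ to $A_i$ has signless Laplacian $m_ih_ih_i^T-W_i+I_R+e_ie_i^T$. The clique contributes $(s-2)I_C+\one_C\one_C^T$, and \eqref{Qdec} follows. Therefore
\[
\tr(PQ(G))=sk+\sum_{i\in C} d_i-T+\alpha+\tr(PQ(F)).
\]
Since $e(G)=\binom s2+\sum d_i+e(F)$, we obtain \eqref{fdec}.
\end{proof}

The next lemma allows us to remove a clique on which $P$ is close to the identity.

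\begin{lemma}\label{peel}
Suppose that $k<n$ and $\alpha<1$. Then $r\ge0$, and there is a projection $P'\preceq P$ of rank $r$, supported on $R$, such that
\[
f(G,P)\ge T+(1-\alpha)f(F,P')-\alpha(r+2).
\]
\end{lemma}

\begin{proof}
The principal block of $P$ on $C$ is invertible, because $\alpha<1$. So the vectors in the range of $P$ that vanish on $C$ form a space of dimension $r$. Let $P'$ project onto it, and put $Y=I_R(P-P')I_R$. Then $Y\succeq0$, $YP'=0$ and $\tr Y=\alpha$. By \eqref{fdec},
\[
f(G,P)=f(F,P')-\tr(YQ(F))+T-\alpha.
\]
If $\alpha=0$ we are done. Otherwise $P'+Y/\alpha$ lies between $0$ and $I_R$ and has trace $r+1$. Lemmas \ref{fan} and \ref{yz}(1) then give $\tr(YQ(F))\le\alpha(f(F,P')+r+1)$.
\end{proof}

Since $Ue_i+g_i=h_i-Pe_i=Uh_i+Pg_i$, we have
\begin{equation}\label{Ti}
T_i=m_i|Ue_i+g_i|^2+p(R\setminus A_i).
\end{equation}
It follows that
\begin{equation}\label{close}
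|h_i-Pe_i|^2\le T_i/m_i,\qquad \bigl|\sqrt{m_ia_i}-1\bigr|\le\sqrt{T_i}.
\end{equation}
Call $i\in C$ \emph{light} if $T_i\le1/32$. At most $32T$ vertices of $C$ are not light, and every light vertex satisfies $a_i\le2/m_i$.

\begin{lemma}\label{main}
Suppose that $p_i\ge1/2$ for all $i\in C$.
\begin{itemize}
\item[(1)] If $v_1,v_2,\dots$ are the light vertices in nondecreasing order of $m_i$, then $\sum_j(j-1)/m_{v_j}\le32T$.
\item[(2)] If $n\to\infty$ and $s=o(n)$, then $T\ge(2-o(1))s^2/n-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A vertex with $d_j=0$ has $T_j\ge p_j$, so it is not light. Let $i$ precede $j$ among the light vertices. The vector $w=\one_{A_i\cup A_j}-e_i$ lies in the range of $W_i$, and $|w|^2\le2m_j$. By \eqref{close},
\[
\ip{Pe_j}{w}\ge d_j/m_j-\sqrt{2T_j}\ge1/4 .
\]
Hence $|W_iPe_j|^2\ge1/(32m_j)$. Now sum over all such pairs, using $T_i\ge\|W_iP\|^2$.

(2) We may assume that $s\to\infty$ and $T\le2s^2/n$. Put $\eta=(s/n)^{1/4}=o(1)$. At most $2\eta s$ vertices have $T_i>\eta^3$. By (1), at most $1+12\eta s$ light vertices have $m_i\le\eta^2n$. Each of the remaining $s-o(s)$ vertices of $C$ satisfies, by \eqref{close},
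\[
|(P\one_R)_i-1|\le1/m_i+\sqrt{nT_i/m_i}=o(1).
\]
Thus $|P\one_R|^2\ge(1-o(1))s$. As $\one_R-e_i$ lies in the range of $W_i$, we have $T_i\ge(|P\one_R|-1)^2/n$ for every $i\in C$. This gives $\sum T_i\ge(1-o(1))s^2/n$, and also $|P\one_R|^2=O(s)$. By Cauchy--Schwarz, the $o(s)$ exceptional vertices then contribute $o(s)$ to $\ip{\one_C}{P\one_R}$. Therefore
\[
\ip{U\one_C}{\one_R}=-\ip{\one_C}{P\one_R}=-s+o(s),
\]
and so $|U\one_C|^2\ge(1-o(1))s^2/n$.
\end{proof}

The last lemma of this section is a stability version of the equality case in \cite{YZ}. Identity \eqref{split} and the division into two cases are taken from Section 3 of that paper.

\begin{lemma}\label{stab}
If $f(G,P)\to0$, where $P$ has rank $k\ge1$, then there are $k-1$ vertices on which $a_i\to0$ uniformly.
\end{lemma}

\begin{proof}
By Lemma \ref{yz}(3) we may assume that $G$ is split, with clique $C$ and independent set $R$. Also $G$ has an edge. After moving one vertex from $C$ to $R$ if necessary, all $d_i\ge1$. Let $\Gamma$ be the $C\times R$ adjacency matrix, let $t_j$ be the number of non-neighbors of $j\in R$ in $C$, and let $\ell=s-k$. Set $\delta=0$ if some $t_j=0$, and $\delta=1$ otherwise. Put
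\[
u_i=\frac1{d_i+\delta},\quad\sigma=\sum_{i\in C}u_i,\quad M=\diag(d_i+\delta)+J,\quad\text{so that}\quad M^{-1}=\diag(u)-\frac{uu^T}{1+\sigma}.
\]
Let $X$ consist of the rows of $U$ indexed by $C$, and let $Y=X-M^{-1}[\,I,\,-\Gamma\,]$. Expanding \eqref{Ti} and using $p(R)=\alpha-\ell$, we find
\[
T-\alpha=s-\delta\ell+\tr(MXX^T)-2\tr\bigl([\,I,\,-\Gamma\,]X^T\bigr)+\sum_{j\in R}(t_j-\delta)p_j .
\]
Completing the square in \eqref{fdec} gives
\begin{equation}\label{split}
f(G,P)=\frac{\ell(\ell-1)}2-\delta\ell+\kappa+L+\sum_{j\in R}(t_j-\delta)p_j,
\end{equation}
where $L=\|M^{1/2}Y\|^2$ and $\kappa=\tr\bigl(M^{-1}(M-I-\Gamma\Gamma^T)\bigr)$. We shall see that $\kappa\ge0$, so $L\le1+o(1)$. Since $a_i=X_{ii}\le u_i+\sqrt{Lu_i}$, it suffices to find $k-1$ vertices of $C$ on which $d_i\to\infty$ uniformly.

\medskip\noindent\textbf{Case 1:} $\delta=0$.

Let $t_{j_0}=0$. The matrix $M-I-\Gamma\Gamma^T$ has zero diagonal and no positive entry, so $\kappa\ge0$. By \eqref{split}, eventually $\ell\in\{0,1\}$, and both $L$ and $\sum t_jp_j$ tend to $0$.

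We claim that if $i\ne i'$, $d_i\le d_{i'}$ and $d_{i'}\ge2$, then $d_{i'}\to\infty$. Suppose first that $A_i=A_{i'}$, and let $z=e_i-e_{i'}$ and $d=d_{i'}$. Then $Mz=dz$ and $Y^Tz=Uz-z/d$. As $U$ is a projection, this vector has norm at least $|z|/d$, so $L\ge1/d$. Suppose next that there is a $j\in A_{i'}\setminus A_i$. Then $t_j\ge1$ and
\[
1=d_{i'}(M^{-1}\Gamma)_{i'j}-d_i(M^{-1}\Gamma)_{ij}\le2d_{i'}\bigl(\sqrt L+\sqrt{p_j}\bigr).
\]
The claim follows in both situations.

Let $b$ vertices of $C$ have $d_i=1$. If $b\le1$, the claim provides $s-1\ge k-1$ suitable vertices. If $b\ge2$, it provides $s-b$ of them, so we must show that $b\le\ell+1$. Apply \eqref{fdec} to the clique $C\cup\{j_0\}$, with complement $R'$. For this clique $\alpha=\ell+1+p(R')$. It has $b+1$ vertices $v$ with no neighbor in $R'$, and each has $T_v=p_v+p(R')$. Hence
\[
f(G,P)\ge\ell+(b+1)(1+p(R'))-2\alpha\ge b-1-\ell,
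\]
as required.

\medskip\noindent\textbf{Case 2:} $\delta=1$.

Now
\[
\kappa=\frac{\sigma+\eta}{1+\sigma},\qquad\text{where }\eta=\sum_{i\ne i'}u_iu_{i'}(\Gamma\Gamma^T)_{ii'}\ge0.
\]
The constant term of \eqref{split} is $\ell(\ell-3)/2$, so eventually $0\le\ell\le3$. Write $L=L_C+L_R$ according to the columns of $Y$. There are $\ell$ orthonormal vectors $z$ supported on $C$ with $Pz=0$. Each satisfies $Yz=z-M^{-1}z$. From $M\succeq2I$ and Lemma \ref{yz}(4) we get
\[
L_C\ge\ell\max\Bigl\{\frac12,\frac1{1+\sigma}\Bigr\}.
\]
If $\ell\ne1$, then \eqref{split} gives $\sigma\to0$, and all $s\ge k$ vertices of $C$ are suitable.

If $\ell=1$, then \eqref{split} gives $\sigma\le1+o(1)$, $\eta\to0$ and $L_R\to0$. Let $w=M^{-1}z$, so $|w_i|\le2u_i$. The $R$-part of $Y^Tz$ is $\Gamma^Tw$, whence
\[
|w|^2\le\sum_id_iw_i^2\le|\Gamma^Tw|^2+4\eta\le L_R+4\eta\to0 .
\]
But then $L_C\ge2|z-w|^2\to2$, contrary to $L\le1+o(1)$.
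\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first compute the value at the candidate $H_{n,k}$, together with the corresponding quantities for its closest competitors. Since $\tr Q(G)=2e(G)$,
\begin{equation}\label{bottom}
f_k(G)=\binom{k+1}2-e(G)+\sum_{i>k}q_i(G).
\end{equation}

Let $s=k-1$ and $N=n-s$. Let $F$ be a graph on a set $R$ of size $N$ that is a star or a triangle apart from isolated vertices, and let $t=e(F)\ge1$. Then
\[
Q(F)=(t+1)yy^T+\Pi .
\]
Here $y$ is the unit Perron vector, and $\Pi$ projects onto the vectors of sum zero supported on the leaves of the star, or on the triangle ($\Pi=0$ if $t=1$). Put $\omega=\ip y{\one_R}$. From $\one_R^TQ(F)\one_R=4t$ we get $\omega^2=4t/(t+1)$, so $2\le\omega^2\le\min\{4,t+1\}$.

\begin{lemma}\label{cand}
Let $N\ge4$, or $N=3$ and $t=1$. The least eigenvalue $\theta_t$ of $Q(K_s\vee F)$ is its only eigenvalue below $s$, and it is the unique root in $(0,s)$ of
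\begin{equation}\label{theta}
Nx-(2s-2-x)(s-x)=\frac{4st}{s+t+1-x}.
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(1)] $f_k(H_{n,k})=\theta_1$, and $\theta_1<\theta_t$ for $t\ge2$.
\item[(2)] $\theta_t\le2k(k-1)/N$. If $k=o(n)$, then $\theta_1=(2+o(1))\dfrac{k(k-1)^2}{(k+1)n}$.
\item[(3)] If $n\ge4k^2$ and $n\to\infty$, then $\theta_t\le\frac12$ and $\theta_t-\theta_1\ge\bigl(\frac83-o(1)\bigr)\dfrac{s(t-1)}{(s+t+1)n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Vectors of sum zero on $K_s$ have eigenvalue $n-2\ge s$. On their orthogonal complement, the block $sI_R+Q(F)$ has codimension one. By interlacing, at most one eigenvalue lies below $s$. A number $x<s$ is an eigenvalue if and only if it is a zero of the Schur complement
\[
\Delta_t(x)=n+s-2-x-s\Bigl(\frac{N-\omega^2}{s-x}+\frac{\omega^2}{s+t+1-x}\Bigr),
\]
and this condition rearranges to \eqref{theta}. The left side of \eqref{theta} is smaller than the right side at $0$ and larger at $s$, so the root exists. The right side increases with $t$, hence so does $\theta_t$.

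Let $l=n-k-1$. The graph $H_{n,k}$ has $\binom{k+1}2+sl$ edges. Vectors of sum zero on $K_2$ or on $lK_1$ give the eigenvalue $s$ with multiplicity at least $l$. So (1) follows from \eqref{bottom}.

Equation \eqref{theta} gives $N\theta_t\le2s(s-1)+4s=2k(k-1)$. If $k=o(n)$, then $\theta_1=o(s)$, so $N\theta_1=(1+o(1))\bigl(2s(s-1)+\frac{4s}{s+2}\bigr)$. This proves (2).

If $n\ge4k^2$, then (2) gives $\theta_t\le2k^2/n\le\frac12$. The left side of \eqref{theta} has derivative at most $N+3s$, and the right side increases with $x$. With $\sigma=s+1-\theta_1\ge2-o(1)$, this yields
\[
(N+3s)(\theta_t-\theta_1)\ge\frac{4st}{\sigma+t}-\frac{4s}{\sigma+1}=\frac{4\sigma}{\sigma+1}\cdot\frac{s(t-1)}{\sigma+t},
\]
which proves (3).
\end{proof}

Call $(G,P)$ \emph{extremal} if $f_k(G)=\varphi(n,k)$ and $P$ projects onto the span of orthonormal eigenvectors for $q_1,\dots,q_k$. Adding an edge $ij$ changes $f(G,P)$ by $1-|P(e_i+e_j)|^2$. Hence, in an extremal pair,
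\begin{equation}\label{adj}
|P(e_i+e_j)|^2>1\quad\Longrightarrow\quad ij\in E(G).
\end{equation}

\begin{lemma}\label{rough}
Let $(G,P)$ be extremal with $k\ge2$, and write $\varphi=\varphi(n,k)$.
\begin{itemize}
\item[(1)] The set $C_0=\{i:a_i\le1/5\}$ is a clique, $|C_0|=k+O(\sqrt{\varphi+1})$, and $T(C_0)=O(\varphi+1)$.
\item[(2)] If $k=o(n)$, then $\varphi\ge2k^2/n-o(1+k^2/n)$.
\item[(3)] If $n\ge4k^2$ and $n\to\infty$, then $G$ has a clique of size $k-1$ with $\alpha\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For distinct $i,j\in C_0$ we have $|U(e_i+e_j)|^2\le4/5$, so $C_0$ is a clique by \eqref{adj}. For this clique, $\alpha$ and $p(R)$ are at most $5\tau$, and $\tau=O(\sqrt{\varphi+1})$ by Lemma \ref{yz}(2). This bounds $k-|C_0|=p(R)-\alpha$. By Lemmas \ref{fan} and \ref{yz}(1),
\[
\tr(PQ(F))-e(F)\le\binom{\lceil p(R)\rceil+1}2=O(\varphi+1).
\]
Now \eqref{fdec} bounds $T(C_0)$.

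(2) Put $\Lambda=1+k^2/n$. By Lemma \ref{cand}, $\varphi\le(2+o(1))k^2/n$, so $T(C_0)=O(\Lambda)$. List the light vertices $v_1,v_2,\dots$ of $C_0$ as in Lemma \ref{main}(1), and let $\alpha_j=\sum_{i>j}a_{v_i}$. Then
\begin{equation}\label{tails}
\sum_{j\ge1}\alpha_j=\sum_i(i-1)a_{v_i}\le64\,T(C_0)=O(\Lambda).
\end{equation}
The sum of $1/j$ over the integers $j\in[\Lambda,\Lambda\sqrt{n/k}]$ tends to infinity, so some such $j$ has $j\alpha_j=o(\Lambda)$. Take $C=\{v_i:i>j\}$, which may be empty. For this clique $\alpha=\alpha_j=o(1)$ and $r=O(j)$. Hence $\alpha(r+2)=o(\Lambda)$ and $(k^2-s^2)/n\le2kr/n=o(\Lambda)$. Lemmas \ref{peel} and \ref{main}(2) give
\begin{equation}\label{add}
\varphi\ge\frac{2k^2}n+(1-\alpha)f(F,P')-o(\Lambda).
\end{equation}
Since $f(F,P')\ge0$, (2) follows.

(3) Now $\Lambda=O(1)$, so \eqref{add} forces $f(F,P')\to0$. If $r\ge1$, Lemma \ref{stab} gives $r-1$ vertices of $R$ on which $p_i\ge P'_{ii}\to1$. Add them to $C$. If $r=0$, delete a vertex of $C$ instead. We obtain a set $C'\subseteq C_0$ of size $k-1$ with $\max_{i\in C'}a_i\to0$. By \eqref{tails}, for every fixed $j$,
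\[
\sum_{i\in C'}a_i\le(j+O(1))\max_{i\in C'}a_i+\alpha_j\le o(1)+O(1/j).
\]
So this sum tends to $0$.
\end{proof}

For the rest of this section, fix $\varepsilon>0$, and let $(G,P)$ run through a sequence of extremal pairs with $k\ge2$, $n\ge(4+\varepsilon)k^2$ and $n\to\infty$. Let $C$ be any clique of size $s=k-1$ with $\alpha\to0$. Sums over $i$ run over $C$, and $\mu=\sum_i1/m_i$.

\begin{lemma}\label{struct}
For large $n$, the graph $F=G[R]$ is a star or a triangle, apart from isolated vertices. Moreover $T=2k^2/n+o(1)$, $\mu\to0$ and $|Uy|\to0$.
\end{lemma}

\begin{proof}
We have $f(G,P)\le2k^2/n+o(1)$. Lemmas \ref{peel} and \ref{main}(2), with $r=1$, give $T=2k^2/n+o(1)$ and $f_1(F)\to0$. So Lemma \ref{one} applies. As $T_i\le\frac12+o(1)$, \eqref{close} gives $\mu=O(\alpha)$. Identity \eqref{fdec} now reads
\begin{equation}\label{fone}
f_k(G)=(t+1)|Uy|^2-\tr(P\Pi)+T-\alpha .
\end{equation}
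Here $\tr(P\Pi)\le p(R)-|Py|^2=\alpha+|Uy|^2$. Hence $t|Uy|^2\to0$.
\end{proof}

It remains to compare $G$ with $K_s\vee F$. A single missing edge may change $f_k$ by only $O(n^{-2})$, so we measure the errors against the missing edges themselves. Let $\nu=N+1$ and $g_i^0=(\one_R-e_i)/\nu$. Let $A_i'$ be the union of $A_i$ and the support of $y$, and define $m_i'$ and $g_i'$ from $A_i'$ as $m_i$ and $g_i$ were defined from $A_i$. Put
\[
\xi_i=g_i-g_i^0,\qquad\xi_i'=g_i'-g_i^0,\qquad z_i=\frac1{m_i}-\frac1\nu,\qquad z_i'=\frac1{m_i'}-\frac1\nu .
\]
Direct computation gives
\[
|\xi_i|^2=z_i,\qquad|\xi_i'|^2=z_i',\qquad|\xi_i-\xi_i'|^2=z_i-z_i',\qquad\ip y{\xi_i'}=\omega z_i'.
\]
Let $\xi,\xi',Z,Z'$ be the sums of $\xi_i,\xi_i',z_i,z_i'$, respectively. Note that $Z=0$ if and only if $G=K_s\vee F$.

Let $b=\frac1s\sum_ig_i^0$. Each $g_i^0$ lies in the range of $W_i$, so $s\nu|Pb|^2\le T$. Since $|b|^2\ge N/\nu^2$ and $T/s\to0$, we have $|Pb|=o(|b|)$. Define
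\[
x=\frac{Ub}{|Ub|},\qquad V=U-xx^T,\qquad B=\sum_im_i|Vh_i|^2 .
\]
Then $V$ is a projection and $Vb=0$.

\begin{lemma}\label{key}
There is a constant $c_1=c_1(\varepsilon)>0$ such that, for large $n$,
\[
f_k(G)\ge\theta_t+\omega^2Z'-2Z-\tr(P\Pi)+c_1\bigl(Z+B+(t+1)|Vy|^2\bigr)-O\Bigl(\frac{|\xi-\xi'|^2}{t+1}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $q=t+1$, $\theta=\theta_t$ and $\gamma=4/(4+\varepsilon)$. Then $4s^2/N\le\gamma<1$. The matrix $W_i-\nu g_i^0(g_i^0)^T$ is a projection whose range contains $\xi_i$ and $\xi_i'$. Let $E_i$ be the trace of its product with $P$, and let $E=\sum E_i$. Then
\[
|P\xi_i|^2\le z_iE_i,\qquad|P\xi_i'|^2\le z_i'E_i .
\]
Since $\xi_i\perp g_i^0$ and $b-g_i^0=(e_i-\one_C/s)/\nu$, we have $|\ip{\xi_i}b|\le z_i/\nu$, and likewise for $\xi_i'$. Using $Ub=b-Pb$ and $|Pb|=o(|b|)$, we obtain
\begin{equation}\label{eps}
|\ip{\xi_i}x|+|\ip{\xi_i'}x|=o(z_i+E_i).
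\end{equation}
We have $\tr(PW_i)=E_i+1-\nu|Ug_i^0|^2$. Substituting $U=xx^T+V$ in \eqref{fone} therefore gives $f_k(G)=\Theta_1+\Theta_2-\tr(P\Pi)$, where
\begin{align*}
\Theta_1&=s+q\ip yx^2+\ip{\one_C}x^2+\sum_i\bigl(m_i\ip{h_i}x^2-x_i^2-\nu\ip{g_i^0}x^2\bigr),\\
\Theta_2&=q|Vy|^2+|V\one_C|^2+B+E-\sum_i\bigl(|Ve_i|^2+\nu|Vg_i^0|^2\bigr).
\end{align*}

\medskip\noindent\textbf{Step 1:} a lower bound for $\Theta_1$.

For a vector $v$, let
\[
\Phi(v)=(s-\theta)|v|^2+q\ip yv^2+\ip{\one_C}v^2-\sum_i\bigl(v_i^2+\nu\ip{g_i^0}v^2\bigr).
\]
With $w_i=m_i\ip{h_i}x$, we have $\Theta_1-\theta=\Phi(x)+\sum w_i^2/m_i$. The matrix $Q(K_s\vee F)$ acts as $s+1$ on the range of $\Pi$, so $Q(K_s\vee F)-\Pi\succeq\theta I$. By \eqref{Qdec}, this says that
\[
\Phi(v)+\nu\sum_i\ip{e_i+g_i^0}v^2\ge0\qquad\text{for all }v .
\]
Let $\rho=\ip{\one_R}x$, so $|\rho|\le\sqrt N$. Choose $v$ equal to $x$ on $R$, with $v_i=(w_i-\rho)/N$ for $i\in C$. Then $\nu\ip{e_i+g_i^0}v=w_i$, and so
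\begin{equation}\label{cmp}
\Theta_1-\theta\ge\Phi(x)-\Phi(v)+\sum_iw_i^2z_i,\qquad x_i-v_i=\frac\nu N\bigl(w_iz_i-\ip{\xi_i}x\bigr).
\end{equation}
With the coordinates in $R$ held fixed, $\Phi(v)$ is a constant plus
\[
\kappa\sum_iv_i^2+\Bigl(\sum_iv_i\Bigr)^2+\frac{2\rho}\nu\sum_iv_i,\qquad\kappa=s-1-\theta-\frac1\nu .
\]
This function is convex, since $\kappa>0$ for $s\ge2$ and $\kappa>-1$ for $s=1$. Its partial derivatives at our vector $v$ are
\[
\Phi_i=\frac2N\Bigl(\kappa w_i+\sum_{j\in C}w_j\Bigr)-2\rho\Bigl(\frac{\kappa+s}N-\frac1\nu\Bigr).
\]
From $\sum w_i^2/m_i\le T\le1$ we get $|w_i|\le\sqrt\nu$ and $\sum|w_i|\le\sqrt{s\nu}$. The last term of $\Phi_i$ has absolute value at most $4s/\sqrt N\le2\sqrt\gamma$. Hence
\[
|\Phi_i|\le2\sqrt\gamma+o(1)+\frac{2s}N|w_i|=O(1).
\]
By convexity, $\Phi(x)-\Phi(v)\ge\sum\Phi_i(x_i-v_i)$. Together with \eqref{eps} and \eqref{cmp}, this gives
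\begin{align}
\Theta_1-\theta&\ge\sum_iz_i\bigl((1-o(1))w_i^2-(2\sqrt\gamma+o(1))|w_i|\bigr)-o(Z+E)\notag\\
&\ge-\gamma Z-o(Z+E).\label{step1}
\end{align}

\medskip\noindent\textbf{Step 2:} a lower bound for $\Theta_2$.

Let $\alpha'=\sum|Ve_i|^2$. Since $Vb=0$, we have $Vg_i^0=-V(e_i-\one_C/s)/\nu$, and thus $\sum|Vg_i^0|^2\le\alpha'/\nu^2$. The identity $e_i=h_i-\xi_i-g_i^0$ now yields $\sqrt{\alpha'}\le\sqrt{\mu B}+\sqrt Z+\sqrt{\alpha'}/\nu$. Hence
\begin{equation}\label{loss}
\sum_i\bigl(|Ve_i|^2+\nu|Vg_i^0|^2\bigr)\le Z+o(Z+B).
\end{equation}
Summing the same identity over $i$ gives $V\xi=\sum Vh_i-V\one_C$, so $|V\xi|\le|V\one_C|+\sqrt{\mu B}$. Now insert $I=P+xx^T+V$ in $\omega Z'=\ip y{\xi'}$ and use \eqref{eps}:
\[
\omega Z'\le\sqrt{Z'E}+o(Z+E)+|Vy|\bigl(|V\one_C|+\sqrt{\mu B}+|\xi-\xi'|\bigr).
\]
Multiply by $2\lambda\omega$, where $\lambda=1-(1-\gamma)/8$. Since $\omega^2\le\min\{4,q\}$,
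\begin{gather*}
2\omega\sqrt{Z'E}\le\omega^2Z'+E,\qquad2\omega|Vy||V\one_C|\le q|Vy|^2+|V\one_C|^2,\\
2\omega|Vy|\bigl(\sqrt{\mu B}+|\xi-\xi'|\bigr)\le\tfrac{1-\lambda}2q|Vy|^2+O\bigl(\mu B+|\xi-\xi'|^2/q\bigr).
\end{gather*}
It follows that
\[
\lambda\omega^2Z'\le\lambda E+|V\one_C|^2+\tfrac{1+\lambda}2q|Vy|^2+o(Z+E+B)+O(|\xi-\xi'|^2/q).
\]
With \eqref{loss}, this gives
\[
\Theta_2\ge\lambda\omega^2Z'-Z+(1-\lambda)E+B+\tfrac{1-\lambda}2q|Vy|^2-o(Z+E+B)-O(|\xi-\xi'|^2/q).
\]
Add \eqref{step1}. Since $(1-\lambda)\omega^2Z'\le(1-\gamma)Z/2$, the lemma holds with $c_1=(1-\gamma)/16$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
If the theorem fails, there is a sequence of extremal pairs as above with $G\not\cong H_{n,k}$. By Lemma \ref{cand}, $f_k(G)\le\theta_1$. Take $C$ from Lemma \ref{rough}(3). For $i\in C$ and $j\in R$,
\[
|P(e_i+e_j)|^2-1\ge p_j-a_i-2\sqrt{a_i},\qquad\sqrt{p_j}\ge y_j-|Uy| .
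\]
So, by \eqref{adj}, a vertex $j$ with $y_j$ bounded away from $0$ is adjacent to all of $C$. Passing to a subsequence, we have two cases.

\medskip\noindent\textbf{Case 1:} $t$ is bounded.

The support of $y$ is completely joined to $C$. Thus $\xi'=\xi$, $Z'=Z$ and $Q(G)\Pi=k\Pi$. Take an edge of $F$. Let $v\ne0$ be a vector that has a common value $v_0$ on the two ends of this edge and vanishes on the rest of $R$. Since $(\sum v_i)^2\le\mu\sum m_iv_i^2$ and $\mu\to0$,
\begin{align*}
v^TQ(G)v-k|v|^2&\ge\sum_i(m_i-4)v_i^2+\Bigl(\sum_iv_i+2v_0\Bigr)^2-2v_0^2\\
&\ge\sum_i(m_i-4)v_i^2-3\Bigl(\sum_iv_i\Bigr)^2+v_0^2>0 .
\end{align*}
These vectors span a space of dimension $k$. Hence $q_k(G)>k$, and therefore $P\Pi=0$. As $\omega^2\ge2$, Lemma \ref{key} gives $f_k(G)\ge\theta_t+c_1Z$. By Lemma \ref{cand}(1), $t=1$ and $Z=0$. This means that $G\cong H_{n,k}$, a contradiction.

\medskip\noindent\textbf{Case 2:} $t\to\infty$.

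Now $F$ is a star, and its center $u$ has $a_u\to0$. The set $C\cup\{u\}$ is a clique with independent complement, and the numbers of outside neighbors of its vertices tend to infinity uniformly. Exchanging $u$ with a vertex of $C$ preserves $\alpha\to0$ and $t\to\infty$. We may therefore assume that $u$ has the least degree in $C\cup\{u\}$, so $t\le m_i$ for all $i$.

We first estimate $\pi=\|\Pi P\|=\sqrt{\tr(P\Pi)}$. The projection $P_0=I_C+yy^T$ satisfies $\tr(PP_0)=k-o(1)$, so $PP_0P\succeq(1-o(1))P$. Since $\Pi P_0=0$,
\[
(1-o(1))\pi^2\le\|\Pi PP_0\|^2=\sum_i|\Pi Ue_i|^2+|\Pi Uy|^2 .
\]
We have $Ue_i=Vh_i+\ip{h_i}xx+Pg_i-g_i$ and $Uy=Vy+\ip yxx$. Here $|\Pi Pg_i|^2\le\pi^2/m_i$ and $\sum\ip{h_i}x^2\le1$. Also $|\Pi x|=|\Pi Pb|/|Ub|=o(\pi)$, because $\Pi b=0$. The triangle inequality gives
\[
(1-o(1))\pi\le\Bigl(\sum_i|\Pi g_i|^2\Bigr)^{1/2}+\sqrt{\mu B}+|Vy| .
\]
As $|\Pi g_i|^2=|\Pi\xi_i|^2\le z_i$ and $t\to\infty$, we conclude that
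\[
\tr(P\Pi)\le\sum_i|\Pi g_i|^2+o\bigl(Z+B+(t+1)|Vy|^2\bigr).
\]

Let $n_i=m_i'-m_i\le t$ be the number of leaves of $F$ not adjacent to $i$. Then
\[
z_i-z_i'\le\frac t{m_i^2},\qquad|\Pi g_i|^2=\frac{n_i(t-n_i)}{tm_i^2}.
\]
In particular $|\xi-\xi'|^2/t\le\mu^2=(Z+s/\nu)^2\le o(Z)+2s^2/\nu^2$. Since $\omega^2\to4$, Lemma \ref{key} becomes
\begin{equation}\label{last}
f_k(G)\ge\theta_t+\frac{c_1}2Z+\sum_iD_i-O(s^2/n^2),\qquad D_i=4z_i'-2z_i-|\Pi g_i|^2 .
\end{equation}
With $\beta=n_i/m_i\in[0,1]$, and using $t\le m_i$, we have the two bounds
\[
D_i\ge\frac1{m_i}\Bigl(\frac4{1+\beta}-2-\beta(1-\beta)\Bigr)-\frac2\nu\ge-\frac2\nu,\qquad D_i\ge-\frac{5t}{m_i^2}.
\]

If $t/n$ is bounded away from $0$, the first bound, \eqref{last} and Lemma \ref{cand}(3) give
\[
f_k(G)\ge\theta_1+\Bigl(\frac83-2-o(1)\Bigr)\frac sn>\theta_1,
\]
a contradiction. So let $t=o(n)$. When $m_i\le\sqrt{t\nu}$, the first bound gives $D_i\ge-o(z_i)$. Otherwise $tz_i\to0$, and the second bound gives $D_i\ge-10tz_i^2-10t/\nu^2\ge-o(z_i)-10t/\nu^2$. Thus
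\[
f_k(G)\ge\theta_t-O\bigl(s(s+t)/n^2\bigr).
\]
The error is $o(\min\{s,t\}/n)$, because $s,t=o(n)$ and $s^2/n\le1=o(t)$. By Lemma \ref{cand}(3), $\theta_t-\theta_1\ge\min\{s,t\}/n$ for large $n$. Again $f_k(G)>\theta_1$, and this contradiction proves the theorem.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\noindent\textbf{Proof of Theorem \ref{thm2}:}
It suffices to treat a sequence with $k\to\infty$ and $k+2\le n\le(4-\varepsilon)k^2$ along which $k/n$ converges. Let $s=k-1$ and $l=n-k-1$. Let $C$ and $X$ be the vertex sets of $K_s$ and $lK_1$ in $H_{n,k}$. By Lemma \ref{cand}, $\theta=f_k(H_{n,k})$ is the zero in $(0,s)$ of
\[
\Delta(x)=\Delta_1(x)=2s-2-x+\frac{2(2-x)}{s+2-x}-\frac{lx}{s-x}.
\]
By \eqref{bottom}, any $n-k$ eigenvalues of $Q(G)$, counted with multiplicity, give an upper bound for $f_k(G)$.

\medskip\noindent\textbf{Case 1:} $k/n\to0$.

Write $l=sb+d$ with $0\le d<s$. Choose disjoint sets $X_i\subseteq X$ of size $b$, one for each $i\in C$. Let $G$ arise from $H_{n,k}$ by deleting all edges between $i$ and $X_i$, for every $i$.

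Vectors of sum zero on a set $X_i$ give the eigenvalue $s-1$, in total $s(b-1)$ times. Vectors of sum zero on $K_2$, or on the $d$ remaining vertices of $X$, give the eigenvalue $s$, in total $\max\{d,1\}$ times. A vector of sum zero on $C$ and its copy on the sets $X_i$ span an invariant plane, with matrix $\left(\begin{smallmatrix}n-2-b&-b\\-1&s-1\end{smallmatrix}\right)$. So $s-1-\delta$ occurs $s-1$ times, where $\delta>0$ and $\delta(\delta+l+1-b)=b$. In particular $\delta=o(1)$ and
\[
1-(s-1)\delta=\frac{d+1+\delta}{l-b+1+\delta}\le\frac{d+1+o(1)}{l-b}.
\]
Finally, consider vectors that are constant on each of $C$, $K_2$, $\bigcup X_i$ and $X\setminus\bigcup X_i$. Taking the Schur complement as before shows that every root of
\begin{equation}\label{sec}
\Delta(x)=\frac{bx^2}{(s-1-x)(s-x)}
\end{equation}
is an eigenvalue.

We have $\theta=(2+o(1))k^2/n=o(s)$, so \eqref{sec} has a root $\theta'\in(0,\theta)$. On $[0,\theta]$ the derivative of $\Delta$ is $-(1+o(1))l/s$. Hence $\theta-\theta'=(1+o(1))\theta'^2/s^2=o(\theta')$, and so
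\[
\theta-\theta'=(4+o(1))k^2/n^2.
\]
For $x=s-\zeta$ with $0<\zeta<1$, equation \eqref{sec} becomes
\[
(l-b)\zeta+\zeta^2\,\frac{(1-\zeta)(s+2+\zeta)}{(2+\zeta)(s-\zeta)}=d .
\]
If $d>0$, this has a root $\zeta\le d/(l-b)=o(1)$, and then $\zeta=(d-o(1))/(l-b)$. If $d=0$, put $\zeta=0$. In either case we have listed $l+1$ eigenvalues, and \eqref{bottom} gives
\[
f_k(G)\le\theta'+1-(s-1)\delta-\zeta\le\theta+\frac{1+o(1)}n-\frac{(4+o(1))k^2}{n^2}<\theta .
\]

\medskip\noindent\textbf{Case 2:} the limit of $k/n$ lies in $(0,1)$.

Let $G=H_{n,k}-ij$, where $i\in C$ and $j\in X$. Then $Q(G)=Q-vv^T$, with $Q=Q(H_{n,k})$ and $v=e_i+e_j$. Since $\Delta(s-1)=\frac{s+3}3-l(s-1)<0$, we have $\theta<s-1$. By \eqref{theta}, $\theta/s$ is bounded away from $0$. An eigenvector of $Q$ for $\theta$ takes the values $-1$, $s/(s+2-\theta)$ and $s/(s-\theta)$ on $C$, $K_2$ and $X$. Its Rayleigh quotient shows that
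\[
q_n(G)\le\theta-\frac{\theta^2}{ns^2}.
\]

Writing $v=(e_i-\one_C/s)+(e_j-\one_X/l)+(\one_C/s+\one_X/l)$, we find
\[
\Psi(x):=1-v^T(Q-xI)^{-1}v=1-\frac{1-1/s}{n-2-x}-\frac1{s-x}-\frac{x^2}{s(s-x)^2\Delta(x)} .
\]
The value
\[
\Psi(s-1)=\frac{s-1}s\Bigl(\frac1{l-\frac{s+3}{3(s-1)}}-\frac1{l+1}\Bigr)
\]
is positive and $O(n^{-2})$. The matrix $Q$ has no eigenvalue in $[s-1,s)$, and on this interval $\Psi'(x)=-|(Q-xI)^{-1}v|^2\le-(1-1/l)$. So $\Psi$ has a zero there of the form $s-1+O(n^{-2})$, and this zero is an eigenvalue of $Q(G)$. The eigenvalue $s$ survives with multiplicity at least $l-1$. By \eqref{bottom},
\[
f_k(G)\le\theta-\frac{\theta^2}{ns^2}+O(n^{-2})<\theta .
\]

\medskip\noindent\textbf{Case 3:} $k/n\to1$.

Put $L=n-k$, $b=\lfloor\sqrt{nL}\rfloor$ and $a=k-b$, and let $G=K_a\vee(K_b\cup LK_1)$. Then $Q(G)$ has the eigenvalue $a$ with multiplicity at least $L-1$. It also has the eigenvalue $a-u$, where $u$ is the positive root of
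\[
n-2+u=\frac{ab}{u+2b-2}+\frac{aL}u .
\]
At $u=\lambda L$ with $\lambda>0$ fixed, the two sides are $(1+o(1))n$ and $(\frac12+\frac1\lambda+o(1))n$. Hence $u=(2+o(1))L$, and \eqref{bottom} gives
\begin{equation}\label{top}
f_k(G)\le k-(2+o(1))L .
\end{equation}
Now write $\theta=s-w$. The equation $\Delta(\theta)=0$ reads $s+l+w=\frac{2s}{w+2}+\frac{ls}w$, which implies $w^2<l(w+2)$. Thus $w<l+2$, and $w<2$ if $l=1$. As $L=l+1$, it follows that $\theta>k-\frac53L$. So $f_k(G)<\theta$ for large $n$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}:}
For $k<n$, the graph $K_k\vee(n-k)K_1$ has the eigenvalue $k$ with multiplicity at least $n-k-1$. Two further eigenvalues are the roots of $x^2-(n+2k-2)x+2k(k-1)$. The larger root is at least $n$, so the smaller is at most $2k(k-1)/n$. By \eqref{bottom}, $\varphi(n,k)\le2k(k-1)/n$. This also holds for $k=n$, since $\varphi(n,n)=n$.

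Let $2\le k=o(n)$. If $n\ge5k^2$, the asymptotic formula follows from Theorem \ref{thm1} and Lemma \ref{cand}. If $n<5k^2$, then $k\to\infty$, and it follows from Lemma \ref{rough}(2) and the upper bound just proved.

Let $1\le L=n-k=o(n)$. The construction behind \eqref{top} is valid for $L=1$ as well, and it gives $\varphi(n,k)\le n-(3+o(1))L$. For the converse we pass to the complement $\overline G$, a standard step (cf.\ \cite{CHJL}). Since $Q(G)+Q(\overline G)\succeq(n-2)I$, Lemma \ref{yz}(1) gives
\[
\sum_{i>k}q_i(G)\ge L(n-2)-e(\overline G)-\binom{L+1}2 .
\]
By \eqref{bottom}, $f_k(G)\ge n-3L$.

Finally, suppose that $\varphi(n,k)=o(k^2/n)$ along some sequence with $k\ge2$. By Lemma \ref{yz}(1), $n\to\infty$. By the formula for $k=o(n)$, the ratio $k/n$ is bounded away from $0$. For an extremal pair, Lemma \ref{rough}(1) gives $T(C_0)=o(n)$ and $|C_0|=k+o(n)$. Thus $C_0$ has $k+o(n)$ light vertices. Since all $m_i\le n$, Lemma \ref{main}(1) gives $T(C_0)\ge(1-o(1))k^2/(64n)$, a contradiction. Hence the constant $c$ exists.\qed

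\end{document}
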